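\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\prob}{\mathbf{P}}
\DeclareMathOperator{\expt}{\mathbb{E}}

\title{Strong ETH for Proof Systems: The Small-Memory Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck and Impagliazzo (STOC'13) proved the Strong Exponential Time Hypothesis for regular resolution: some $n$-variate CNFs need refutations of length $2^{(1-\epsilon)n}$. Bounds of this strength have been confined to weak proof systems with limited depth or limited reuse of variables.

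We prove such a bound for \emph{every} system that reasons by logical consequence, including resolution, cutting planes, Frege and Extended Frege, restricting only its memory. We give $k$-CNFs that have resolution refutations of length $O(n2^k)$, while every refutation with $s$ bits of memory has length $2^{n(1-O(\log(sn)/k))}$. Thus, for every fixed polynomial memory bound, some polynomial-size CNFs with polynomial-length resolution refutations need $2^{(1-\epsilon)n}$ steps even in Extended Frege. For random $k$-CNFs with $\log n\ll k\ll n$ we find the exact exponent: with $2^{\sigma k}$ bits of memory and unrestricted inference, the optimal length is $2^{(1-\sigma+o(1))n}$. Our bounds need at least logarithmic width and memory smaller than the formula. Resolution with unbounded memory remains open.
\end{abstract}

\section{Introduction}

Many algorithms for satisfiability are \emph{deductive}. They read clauses, draw consequences, and discard an assignment only after some clause has ruled it out. Backtracking and clause learning work this way. So does the local enumeration algorithm of Gurumukhani et al.\ \cite{GPPST24,GPST25}. It was proposed as a route to two goals: $k$-SAT algorithms running in time $2^{(1-\epsilon)n}$ with \emph{savings} $\epsilon$ of order $\log k/k$, and stronger depth-3 lower bounds for Majority.

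Both goals now look different. The depth-3 complexity of Majority with bottom fan-in 3 has been determined \cite{GKPRST26}, and Lecomte and Ramakrishnan \cite{LR26} showed that the bound hoped for at large $k$ is false. Meanwhile, $k$-SAT has been solved in time $2^{o(n)}$ for every fixed $k$ \cite{OpenAI26,Claude26,Gaspers26}. These algorithms count solutions by evaluating signed sums. They leave open how fast a deductive algorithm can be. To our knowledge, they also leave open the Strong Exponential Time Hypothesis (SETH) for CNFs of polynomial size.

\paragraph{Lower bounds for deductive algorithms.}
On an unsatisfiable formula, a deductive algorithm produces a refutation. One says that SETH \emph{holds for a proof system} if, for every $\epsilon>0$, some CNFs of small width need refutations of length $2^{(1-\epsilon)n}$ in that system. Pudl\'ak and Impagliazzo \cite{PI00} proved this for tree-like resolution, and Beck and Impagliazzo \cite{BI13} for regular resolution. Bonacina and Talebanfard \cite{BT17} allowed a small fraction of the variables to be resolved repeatedly along each path. Efremenko and Itsykson \cite{EI25} treated resolution over parities of bounded depth. These results hold for constant width, but each restricts both the lines and the shape of the proof. For general resolution the best bound we know is $(3/2)^{(1-\epsilon)n}$ \cite{BI13}.

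\subsection{Our Contributions}

We drop the restrictions on lines, rules and shape, and bound only the memory. A \emph{language} is any way of letting binary strings denote subsets of $\cube$. A refutation of $F$ is a sequence of strings that leads from the full cube to the empty set, so that the assignments lost in any one step all falsify a single clause of $F$. Its memory is the length of its longest string. Section~\ref{sec:model} gives the formal definitions. Logarithms are binary.

\begin{theorem}\label{thm:main}
Let $n\ge 768$, let $k$ be an even number such that $k/2$ divides $n$, and fix any language. There is an $n$-variate $k$-CNF $F$ with at most $n2^k$ clauses such that:
\begin{enumerate}
\item $F$ has a resolution refutation of length $O(n2^k)$.
\item For every $s\ge1$, every refutation of $F$ with memory $s$ has length at least
\[
2^{\,n\left(1-\frac{2\log(sn^7)}{k}\right)}.
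\]
\end{enumerate}
\end{theorem}

For random formulas we determine the exponent. Let $F_{n,k}$ contain each of the $2^k\binom nk$ clauses on $k$ distinct variables independently with probability $n/\binom nk$. It has $n2^k$ clauses in expectation, and it is satisfiable with probability at most $(2/e)^n$.

\begin{theorem}\label{thm:random}
Let $n\ge24$ and $9\log n\le k\le n/2$, and put $\lambda=\sqrt{(\log n)/k}$.
\begin{enumerate}
\item Fix any language. With probability at least $1-2^{-n}$, for every $s\ge 1$, every refutation of $F_{n,k}$ with memory $s$ has length at least $2^{n(1-\frac{\log s}{k}-8\lambda)}$.
\item Let $n^2\le s\le 2^k$. With probability $1-o(1)$, $F_{n,k}$ has a refutation in the language of Boolean formulas with memory $s$ and length at most $s\cdot 2^{n(1-\frac{\log s}{k}+2\lambda)}$.
\end{enumerate}
\end{theorem}

So when $\omega(\log n)\le k\le o(n)$ and $s=2^{\sigma k}$ for a constant $0<\sigma\le1$, the optimal length is $2^{(1-\sigma+o(1))n}$.

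\paragraph{SETH for concrete proof systems.}
Theorem~\ref{thm:main} applies to resolution, resolution over parities and cutting planes, with memory counted in lines. It applies to polynomial calculus, Frege and Extended Frege, with memory counted in bits (Remark~\ref{rem:systems}). For each of these systems, three choices of $k$ give the following.
\begin{itemize}
\item For all $c,\epsilon>0$, there are polynomial-size CNFs of width $O(\log n)$ that need length $2^{(1-\epsilon)n}$ in memory $n^c$.
\item There are CNFs of width $\Theta(\log^2 n)$ that need length $2^{n-O(n/\log n)}$ in \emph{any} polynomial memory.
\item For every $\epsilon>0$, there are CNFs of width at most $\epsilon n$ that need either length $2^{(1-\epsilon)n}$ or memory $2^{\Omega(\epsilon^2n)}$.
\end{itemize}
In particular, deduction in polynomial memory has savings $O(\log n/k)$, whatever branching, learning, deletion and restart rules it uses. This is within a factor $O(\log n)$ of the savings $1/k$ of Paturi, Pudl\'ak and Zane \cite{PPZ99}.

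\paragraph{Length--space trade-offs.}
Every unsatisfiable CNF has a resolution refutation of length $O(2^n)$ with $O(n^2)$ bits of memory. The gap in Theorem~\ref{thm:main}, from polynomial length to $2^{(1-\epsilon)n}$, is therefore essentially the largest possible. Earlier trade-offs treat resolution and its relatives \cite{BN11,BBI12}, and cutting planes \cite{HN12,dRNV16}. They use the structure of the lines, or the fact that a line can be evaluated with little communication. Our lines may be arbitrary circuits. On the other hand, those results have explicit formulas, and \cite{BBI12} allows memory larger than the formula.

\paragraph{Why new formulas are needed.}
The hard formulas of \cite{BT17} are obtained by replacing every variable of a CNF by a parity of new variables. No formula of this kind can establish SETH for general resolution, even with a linear number of clauses in memory.

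\begin{theorem}\label{thm:xor}
Let $G$ be an unsatisfiable $w$-CNF and let $\ell\ge2$. Let $F$ be the $n$-variate $\ell w$-CNF obtained by replacing every variable of $G$ by the parity of $\ell$ new variables. Then $F$ has a resolution refutation of length $O(2^{\ell w}\,6^{n/3})$ that keeps $O(n)$ clauses in memory. For even $\ell$, the length is $O(2^{\ell w}\,3^{n/2})$.
\end{theorem}

Here $6^{1/3}\approx1.817$ and $3^{1/2}\approx1.732$.

\paragraph{What we do not prove.}
We fall short of SETH for general resolution. Our lower bounds need $k=\Omega(\log n)$ and $s<2^k$, and our formulas are chosen at random. For arbitrary languages some limit on $s$ is unavoidable, since a refutation that can store the whole formula is done after reading it once. Our results also say nothing about algorithms that are not deductive.

\subsection{Proof Strategy}

Binary search turns a refutation of length $T$ into a procedure that finds a falsified clause by asking $\lceil\log T\rceil$ questions about an assignment. This step is standard \cite{PB95,HN12}. In \cite{HN12} the variables are then split between two players, which is where the restriction on lines comes from. We instead give the formula to one player and the whole assignment to the other. The first player sends $s$ bits per round and the second replies with one bit, as in asymmetric communication complexity \cite{MNSW98}.

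Over $n$ rounds the first player sends only about $sn$ bits, much less than the randomness in the formula. The second player keeps a set $E$ of possible assignments and always answers so that at least half of $E$ remains. Since $E$ has a short description, the formula looks random on it. This lets him repair $E$ before any clause comes close to covering it. The repairs are so cheap that he lasts almost $n$ rounds.

For Theorem~\ref{thm:main} the repair uses tools from query-to-communication lifting: the density-restoring partition of \cite{GLMWZ16,GPW17} and a variant of the full range lemma of \cite{LMMPZ22}. For Theorem~\ref{thm:random} it uses a sampling lemma in the spirit of \cite{NZ96,Vadhan04}. We prove the versions that we need in Appendix~\ref{app}.

\section{Refutations and the bisection game}\label{sec:model}

\subsection{Languages and refutations}

Our model is the semantic view of space-bounded proofs of Alekhnovich et al.\ \cite{ABRW02}, with space measured by description length.

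\begin{definition}[Language]
A \emph{language} on $n$ variables assigns to every binary string $M$ a set $\sem{M}\subseteq\cube$.
\end{definition}

The language is fixed before the formula is chosen. It need not be computable. Finitely many languages can be merged into one at the cost of $O(1)$ bits of memory.

\begin{definition}[Refutation, length and memory]\label{def:refutation}
A \emph{refutation} of a CNF $F$ is a sequence of strings $M_0,\ldots,M_T$ such that:
\begin{itemize}
\item $\sem{M_0}=\cube$ and $\sem{M_T}=\emptyset$.
\item For every $1\le i\le T$, some clause of $F$ is falsified by all points of $\sem{M_{i-1}}\setminus\sem{M_i}$.
\end{itemize}
Its \emph{length} is $T$. It has \emph{memory} $s$ if every $M_i$ has at most $s$ bits.
\end{definition}

\begin{remark}[Concrete proof systems]\label{rem:systems}
A proof in one of the usual systems maintains a list of lines. In one step it downloads a clause of $F$, infers a consequence of the list, or erases a line. Extended Frege may also define a fresh variable. Let a list denote the set of assignments to the original variables that extend to an assignment satisfying all its lines. Inference and extension do not change this set, and erasure can only enlarge it. A download removes only points that falsify the downloaded clause. So the proof is a refutation in the sense of Definition~\ref{def:refutation}. Rules that merely preserve satisfiability, such as symmetry breaking, are not covered.

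There are only $2^{O(n^2)}$ clauses, affine subspaces and threshold functions on $\cube$. Hence $\ell$ lines of resolution, resolution over parities, or cutting planes with arbitrary coefficients need $O(\ell n^2)$ bits. A tree-like proof with $T$ lines can be carried out with $O(\log T)$ lines in memory, so our bounds cover the tree-like versions of these three systems with no memory assumption.
\end{remark}

\subsection{The bisection game}

Fix a language and a memory bound $s$. An \emph{answer} is a set $\sem M$ with $|M|\le s$, or the complement of such a set. There are fewer than $2^{s+2}$ answers. In round $i$ of the game, Prover names a string $M$ of at most $s$ bits, and Adversary chooses the answer $A_i$ to be $\sem M$ or its complement.

\begin{fact}\label{fact:game}
Suppose $F$ has a refutation with memory $s$ and length at most $2^d$. Then Prover can play $d$ rounds so that some clause of $F$ is falsified by every point of $A_1\cap\dots\cap A_d$.
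\end{fact}

\begin{proof}
Repeat the last string to make the length exactly $2^d$. After round $i$, Prover has indices $u<v$ with $v-u=2^{d-i}$ and $A_1\cap\dots\cap A_i\subseteq\sem{M_u}\setminus\sem{M_v}$. Initially $u=0$ and $v=2^d$. She names $M_c$ for $c=(u+v)/2$. If the answer is $\sem{M_c}$ she replaces $u$ by $c$, and otherwise she replaces $v$ by $c$. After $d$ rounds, $v=u+1$.
\end{proof}

\section{Bounding the length for iteration formulas}\label{sec:iteration}

In this section we prove Theorem~\ref{thm:main}. Put $b=k/2$ and $t=n/b$, and view an assignment as $t$ blocks $x_1,\ldots,x_t\in\{0,1\}^b$.

\subsection{Constructing the formula}

For each $i\in[t]$, independently choose a uniformly random table
\[
h_i:\{0,1\}^b\to\{0\}\cup\{i+1,\ldots,t\}.
\]
Block $i$ is \emph{active} if $h_i(x_i)\ne0$, and it then \emph{points to} block $h_i(x_i)$. The formula says that block 1 is active and that every active block points to an active block. This is the usual iteration principle, composed with random tables. Write $[x_i\ne a]$ for the clause of width $b$ that is false exactly when $x_i=a$. The clauses of $F$ are:
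\begin{itemize}
\item $[x_1\ne a]$, whenever $h_1(a)=0$.
\item $[x_i\ne a]\vee[x_j\ne a']$, whenever $h_i(a)=j\neq 0$ and $h_j(a')=0$.
\end{itemize}
There are at most $2^b+(t-1)2^{2b}\le n2^k$ of them.

\begin{proposition}\label{prop:short}
For every choice of tables, $F$ has a resolution refutation of length $O(n2^k)$.
\end{proposition}

\begin{proof}
For $i=t,t-1,\ldots,1$ we derive $[x_i\ne a]$ for all $a$ with $h_i(a)\ne0$. For $i=t$ there are none. Suppose $h_i(a)=j>i$. For every $a'$, the clause $[x_i\ne a]\vee[x_j\ne a']$ is either in $F$ or is a weakening of a clause derived earlier. Resolving these $2^b$ clauses along a complete binary tree gives $[x_i\ne a]$. At the end we have $[x_1\ne a]$ for every $a$, and one more tree gives the empty clause.
\end{proof}

\subsection{Dense sets}

Fix $s\ge1$ and let $r=48sn^6$.

\begin{definition}[Dense pair]
Let $E\subseteq\cube$ be nonempty and let $L\subseteq[t]$. The pair $(E,L)$ is \emph{dense} if every block outside $L$ is constant on $E$, and for every $I\subseteq L$ and every value $a$, at most $r^{-|I|}|E|$ points of $E$ have $x_I=a$. We call the blocks in $L$ \emph{free} and the others \emph{fixed}.
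\end{definition}

We use two lemmas, both proved in Appendix~\ref{app:iteration}. The first restores density at almost no cost beyond a factor $r$ per fixed block.

\begin{lemma}\label{lem:partition}
Let $B\subseteq\cube$ be nonempty, and suppose that every block outside $L$ is constant on $B$. There are disjoint sets $P_1,\ldots,P_m\subseteq B$ and sets $L_1,\ldots,L_m\subseteq L$ such that:
\begin{enumerate}
\item Every pair $(P_j,L_j)$ is dense.
\item $|P_j|\ge(1-\frac1n)\,r^{-|L\setminus L_j|}\,|B|$ for every $j$.
\item $|P_1|+\dots+|P_m|\ge|B|/n$.
\end{enumerate}
\end{lemma}

For each $(B,L)$ we fix one such family once and for all, and call its members the \emph{parts} of $B$. The second lemma says that the tables take any prescribed values somewhere on a dense set.

\begin{lemma}\label{lem:range}
Let $(E,L)$ be dense with $L\ne\emptyset$, let $U\subseteq E$ satisfy $|U|\ge|E|/(2n^2)$, and let $z_i\in\{0\}\cup\{i+1,\ldots,t\}$ for $i\in L$. With probability at least $1-2^{-6sn^2}$ over the tables, some $x\in U$ has $h_i(x_i)=z_i$ for all $i\in L$.
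\end{lemma}

\subsection{The strategy of Adversary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first item is Proposition~\ref{prop:short}. For the second, fix $s$ and let $d=\lfloor n-t\log r\rfloor-3$. Since $n\ge768$ and $t=2n/k$,
\[
d\ \ge\ n-t\log(48sn^6)-4\ \ge\ n\left(1-\frac{2\log(sn^7)}{k}\right).
\]
If $d<0$ there is nothing to prove, so assume $d\ge0$. Then $r\le2^b$, and $(\cube,[t])$ is dense. We show that, except with probability $2^{-sn^2}$, there is no refutation with memory $s$ and length at most $2^d$. Since $\sum_{s\ge1}2^{-sn^2}<1$, this proves the theorem.

\paragraph{Histories.}
Adversary keeps a dense pair $(E,L)$, starting from $(\cube,[t])$. In each round he gives an answer $A$ for which $B=E\cap A$ has size at least $|E|/2$. He then replaces $(E,L)$ by one of the parts $(P_j,L_j)$ of $B$. A \emph{history} records such a play of at most $d$ rounds, stopped just before he chooses a part in its last round. Histories are defined without reference to the tables. Each round offers fewer than $2^{s+2}$ answers and at most $2^n$ parts, so the number of histories is at most
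\[
2^{(s+n+2)n+1}\le2^{5sn^2}.
\]

By item 2 of Lemma~\ref{lem:partition} and induction, every part that arises in round $i\le d$ satisfies
\[
|P_j|\ \ge\ 2^{n-i}\left(1-\tfrac1n\right)^{i}r^{-(t-|L_j|)}\ \ge\ 2^{n-d-2}\,r^{-t}\ \ge\ 2 .
\]
In particular, $L_j\ne\emptyset$.

To each history we attach a set $U$ and a target $z$. Let $(E,L)$ and $B$ be as in its last round, and let $f=\min L$. Group the parts of $B$ according to $\min L_j$. Let $U$ be the union of the group with the most points, and let $g$ be the common value of $\min L_j$ in this group, breaking ties by the smallest $g$. By item 3 of Lemma~\ref{lem:partition},
\[
|U|\ge\frac{|B|}{nt}\ge\frac{|E|}{2n^2}.
\]
Put $z_i=0$ for all $i\in L$, except that $z_f=g$ if $g>f$. By Lemma~\ref{lem:range} and a union bound, the following holds except with probability $2^{-sn^2}$:
\begin{equation}\label{eq:good}
\text{for every history, some $x\in U$ has $h_i(x_i)=z_i$ for all $i\in L$.}
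\end{equation}
Fix tables that satisfy \eqref{eq:good}. In each round, Adversary moves to the part containing such a point $x$.

\paragraph{The invariant.}
We claim that the following holds throughout the play. Block 1, and every block to which a fixed block points, is either fixed and active or is the first free block.

This holds initially. Consider one round. If $g=f$, then all newly fixed blocks are inactive and the first free block is unchanged. If $g>f$, then $f$ becomes fixed and active, and it points to $g$, which is the new first free block. All other newly fixed blocks are inactive. In both cases the invariant is preserved.

\paragraph{The end of the game.}
Suppose $F$ has a refutation with memory $s$ and length at most $2^d$, and let Prover play as in Fact~\ref{fact:game}. The final set $E$ lies in $A_1\cap\dots\cap A_d$, so all its points falsify one clause of $F$. The blocks in this clause are then constant on $E$. A free block is not constant, because $r>1$, so these blocks are fixed. Thus block 1 is fixed and inactive, or a fixed block points to a fixed inactive block. Both contradict the invariant.
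\end{proof}

\section{Bounding the length for random formulas}\label{sec:random}

In this section we prove Theorem~\ref{thm:random}. Write $F=F_{n,k}$ and $N=\binom nk$. A \emph{$k$-clause} is any clause on $k$ distinct variables, whether or not it is in $F$.

\subsection{The lower bound}

For a nonempty $E\subseteq\cube$, let $\mu_E(C)$ be the fraction of points of $E$ that falsify $C$. The next lemma shows that a large set has few $k$-clauses with large $\mu_E(C)$. We prove it in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:moment}
For every nonempty $E\subseteq\cube$ and every $0<\theta\le\frac12$,
\[
\frac1N\sum_{C}\mu_E(C)^{1+\theta}\ \le\ 2^{4\theta^2k}\,|E|^{-\theta k/n},
\]
where the sum is over all $k$-clauses.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}, item 1]
Fix $s$. We may assume $\frac{\log s}k+8\lambda<1$. Set
\[
J=6sn,\qquad \rho=\frac1{4nJ},\qquad p=\frac{\log(1/\rho)}k+7\lambda,\qquad d=\lfloor(1-p)n\rfloor-2 .
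\]
We have $\log(24n^2)\le3\log n$, as well as $1/n\le\lambda^2$ and $\lambda<1/8$. Hence
\[
p+\frac3n\ \le\ \frac{\log s}k+6\lambda^2+7\lambda\ \le\ \frac{\log s}k+8\lambda\ <\ 1 .
\]
So $d\ge n(1-\frac{\log s}k-8\lambda)>0$ and $\rho>2^{-k}$. We show that, except with probability $2^{-2sn}$, there is no refutation with memory $s$ and length at most $2^d$. Summing over $s$ gives the claim.

\paragraph{Heavy clauses.}
Call a $k$-clause \emph{heavy} for $B$ if more than $\rho|B|$ points of $B$ falsify it. No clause is heavy for $\cube$. If $|B|\ge2^{pn}$, then Lemma~\ref{lem:moment} with $\theta=7\lambda/8$ bounds the number of heavy clauses by
\begin{equation}\label{eq:heavy}
N\rho^{-1-\theta}\,2^{4\theta^2k-\theta pk}
=\frac N\rho\,2^{4\theta^2k-7\theta\lambda k}
=\frac N\rho\,n^{-49/16}\le\frac{N}{\rho n^3}.
\end{equation}

Given answers $A_1,A_2,\ldots$, start from $B_0=E_0=\cube$ and define:
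\begin{itemize}
\item $B_i=E_{i-1}\cap A_i$.
\item $\cH_i$ is the set of $k$-clauses that are heavy for $B_i$ but not for any $B_j$ with $j<i$.
\item $E_i$ is the set of points of $B_i$ that satisfy all clauses of $F\cap\cH_i$.
\end{itemize}
Call $(A_1,\ldots,A_i)$ \emph{bad} if $|B_i|\ge2^{pn}$ and $|F\cap\cH_i|\ge J$.

Fix a sequence of answers, and expose $F\cap\cH_1,F\cap\cH_2,\ldots$ in order. The sets $B_i$ and $\cH_i$ are determined by the earlier exposures, and no clause of $\cH_i$ has been exposed before. So, conditioned on the past, $|F\cap\cH_i|$ is binomial. If $|B_i|\ge2^{pn}$, then by \eqref{eq:heavy} its mean is at most $1/(\rho n^2)=4J/n$. The sequence is therefore bad with probability at most $(4e/n)^J\le2^{-J}$. There are at most $2^{(s+2)n+1}\le2^{4sn}$ sequences of length at most $n$. Hence, except with probability $2^{-2sn}$, none is bad. Fix such an $F$.

\paragraph{Playing the game.}
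In round $i$, Adversary answers so that $|B_i|\ge|E_{i-1}|/2$. We show by induction that for $i\le d$,
\begin{equation}\label{eq:size}
|E_i|\ge\left(1-\tfrac1n\right)|B_i| .
\end{equation}
The earlier rounds give $|B_i|\ge2^{n-i}(1-\frac1n)^{i-1}\ge2^{n-d-2}\ge2^{pn}$. Since the sequence is not bad, $|F\cap\cH_i|<J$. A clause of $\cH_i$ is not heavy for $B_{i-1}$, and $B_i\subseteq B_{i-1}$ has size at least $|B_{i-1}|/4$. So at most $4\rho|B_i|$ points of $B_i$ falsify it. Altogether at most $4\rho J|B_i|=|B_i|/n$ points are removed, which proves \eqref{eq:size}. In particular, $E_d\ne\emptyset$.

Suppose $F$ has a refutation with memory $s$ and length at most $2^d$. By Fact~\ref{fact:game}, Prover can ensure that all points of $B_d$ falsify some $C\in F$. Then $C$ is heavy for $B_d$, so $C\in F\cap\cH_j$ for some $1\le j\le d$. All points of $E_j$ satisfy $C$. This is impossible, since $E_d$ is a nonempty subset of both $E_j$ and $B_d$.
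\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:random}, item 2]
Let $p=\frac{\log s}k-2\lambda$. If $p<0$, remove the assignments one at a time in lexicographic order. This takes $2^n$ steps and $O(n\log n)$ bits, and works whenever $F$ is unsatisfiable.

Otherwise let $m=\lfloor pn\rfloor$, and write $x=(u,v)$, where $v$ consists of the last $m$ variables. Let $F'$ consist of the clauses of $F$ with at most $(p+\lambda)k$ variables in $v$. By Hoeffding's inequality for sampling without replacement, all but an $e^{-2\lambda^2k}\le n^{-2}$ fraction of the $k$-sets meet this condition. So $F'$ is satisfiable with probability at most $2^ne^{-n(1-n^{-2})}=o(1)$.

Let $R=6n2^{(p+\lambda)k}$. Since $\lambda k\ge3\log n$, we have $R\le6s/n^2$. For a fixed value $a$ of $u$, the number of clauses of $F'$ not satisfied by $a$ is binomial with mean at most $R/6$. It exceeds $R$ with probability at most $2^{-R}\le2^{-6n}$. So with probability $1-o(1)$, the formula $F'$ is unsatisfiable and every $a$ leaves at most $R$ of its clauses unsatisfied.

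Go through the values $a$ in increasing order. If $C_1,\ldots,C_j$ are the clauses that $a$ leaves, pass through the sets
\[
\{x:u>a\}\ \cup\ \{x:u=a\text{ and $x$ satisfies }C_1,\ldots,C_i\},\qquad i=0,\ldots,j .
\]
For $i=j$ the second set in the union is empty. So we have reached the initial set for the next value of $a$, or the empty set if $a$ is the last value. Each set has a formula with $O(n+kR)$ leaves, which takes $O((n+kR)\log n)\le s$ bits for large $n$. The length is at most $R\,2^{n-m}\le s\,2^{(1-p)n}$.
\end{proof}

\section{Refuting parity substitutions with few clauses in memory}\label{sec:xor}

The tree search of \cite{MS85,GPPST24,GPST25} uses the failure of earlier branches to simplify later ones. We do the same with pairs of variables. Once the values $00$ and $11$ of a pair have failed, its parity is known, and the values $01$ and $10$ can share one branch. We allow weakening, which can be eliminated without increasing length or space.

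\begin{proof}[Proof of Theorem~\ref{thm:xor}]
First let $\ell$ be even. Split the $\ell$ variables of each parity into pairs, and list all pairs as $(y_1,z_1),\ldots,(y_{n/2},z_{n/2})$. For $\alpha\in\{0,1,*\}^j$, let $C_\alpha$ be the clause that is false exactly when $y_i=z_i=\alpha_i$ for all $i\le j$ with $\alpha_i\ne*$. Note that $C_{\alpha*}=C_\alpha$, and that the empty string gives the empty clause. Let
\[
\mathcal D_\alpha=\{C_{\alpha_1\ldots\alpha_{i-1}c}\ :\ \alpha_i=*,\ c\in\{0,1\}\}.
\]
We derive $C_\alpha$ recursively, assuming that $\mathcal D_\alpha$ is in memory.

If $j<n/2$, derive $C_{\alpha0}$ and keep it, then derive $C_{\alpha1}$ and keep it. Now $\mathcal D_{\alpha*}$ is in memory. Derive $C_{\alpha*}=C_\alpha$ and erase the two kept clauses.

If $j=n/2$, consider the partial assignment that falsifies $C_\alpha$. Under it, the clauses of $\mathcal D_\alpha$ say that $y_i\ne z_i$ whenever $\alpha_i=*$. This determines the parity of every pair, and hence an assignment to the variables of $G$. That assignment falsifies some clause $D$ of $G$. Query all unassigned variables among the at most $\ell w$ that replace the variables of $D$. At each leaf, either a starred pair has equal values and a clause of $\mathcal D_\alpha$ is false, or a clause of $F$ arising from $D$ is false. This decision tree gives a derivation of $C_\alpha$ of length $O(2^{\ell w})$, with $O(n)$ further clauses in memory.

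The recursion has $3^{n/2}$ leaves and keeps at most two clauses per level, which proves the claim for even $\ell$.

For odd $\ell$, first branch on one variable of each parity. Every branch leaves a formula of the same form with $\ell-1$ in place of $\ell$. The total number of leaves is $(2\cdot3^{(\ell-1)/2})^{n/\ell}\le6^{n/3}$.
\end{proof}

\section{Conclusion}

On wide CNFs, the savings of a deductive algorithm are at most of order $\log(sn)/k$, where $s$ is its memory, however strong its rules of inference are. The main remaining question is whether resolution needs length $2^{(1-\epsilon)n}$ when its memory is larger than the formula. A proof would have to use the fact that the lines are clauses, and by Theorem~\ref{thm:xor} it cannot use parity substitution. We also ask for explicit hard formulas, and for a version of Theorem~\ref{thm:main} with constant width and linear memory.

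\appendix

\section{Deferred proofs}\label{app}

\subsection{Lemmas for iteration formulas}\label{app:iteration}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Start with $R=B$, and repeat the following while $|R|\ge(1-\frac1n)|B|$. Choose a largest set $I\subseteq L$ for which some value $a$ satisfies
\[
|\{x\in R:x_I=a\}|\ge r^{-|I|}|R| .
\]
Such a set exists because $I=\emptyset$ qualifies. Output $P=\{x\in R:x_I=a\}$ together with $L\setminus I$, and remove $P$ from $R$.

Each $P$ is nonempty, so the process ends. Item 2 follows from the choice of $P$, and item 3 from the stopping rule. For item 1, the blocks outside $L\setminus I$ are constant on $P$. Suppose that for some nonempty $I'\subseteq L\setminus I$, more than $r^{-|I'|}|P|$ points of $P$ agreed on $I'$. Then $I\cup I'$ would qualify, contradicting the choice of $I$.
\end{proof}

We use Janson's inequality \cite{Janson90} in the following form. Let $W$ contain each element of a finite set independently, and let $(Q_x)$ be a finite family of nonempty subsets. Put
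\[
\mu=\sum_x\prob[Q_x\subseteq W],\qquad
\Delta=\sum_{(x,y):\,Q_x\cap Q_y\ne\emptyset}\prob[Q_x\cup Q_y\subseteq W],
\]
where the second sum is over ordered pairs and includes $x=y$. Then $W$ contains no $Q_x$ with probability at most $\exp(-\mu^2/2\Delta)$.

\begin{proof}[Proof of Lemma~\ref{lem:range}]
The events $h_i(a)=z_i$, for $i\in L$ and $a\in\{0,1\}^b$, are independent, and each has probability at least $1/t\ge1/n$. By monotonicity, it is enough to let $W$ contain each pair $(i,a)$ with probability exactly $1/n$, and to show that $W$ is likely to contain $Q_x=\{(i,x_i):i\in L\}$ for some $x\in U$.

We have $\mu=|U|n^{-|L|}$. Fix $x\in U$ and a nonempty $I\subseteq L$. By density, at most $r^{-|I|}|E|\le2n^2r^{-|I|}|U|$ points $y\in U$ agree with $x$ on $I$. Grouping the pairs $(x,y)$ by the exact set of free blocks on which they agree, we get
\[
\Delta\le\sum_{\emptyset\ne I\subseteq L}|U|\cdot2n^2r^{-|I|}|U|\cdot n^{-2|L|+|I|}
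\le2n^2\mu^2\left(\left(1+\frac nr\right)^n-1\right)\le\frac{4n^4}r\,\mu^2 .
\]
The last step uses $e^u-1\le2u$ for $u=n^2/r\le1$. The failure probability is at most $\exp(-r/8n^4)=e^{-6sn^2}$.
\end{proof}

\subsection{The lemma for random formulas}\label{app:random}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $X$ be uniform on $E$. For $x\in E$ and $S\subseteq[n]$, define
\[
p_i(x)=\prob[X_i=x_i\mid X_1=x_1,\ldots,X_{i-1}=x_{i-1}],\qquad \nu_S(x)=\prod_{i\in S}p_i(x),
\]
where indices now refer to single bits. Note that $\prod_{i\in[n]}p_i(x)=1/|E|$. A $k$-clause is given by a $k$-set $S$ and the pattern $a\in\{0,1\}^S$ that falsifies it. So the left side of the lemma equals $\expt_S\sum_a\prob[X_S=a]^{1+\theta}$, for a uniformly random $k$-set $S$.

Fix $S$ and $a$ with $\prob[X_S=a]>0$. Generate a string from left to right, copying $a$ on $S$ and drawing every other bit from its conditional distribution under $X$. Stop if the current prefix has no extension in $E$. This process outputs each $x\in E$ with $x_S=a$ with probability $\prod_{i\notin S}p_i(x)=1/(|E|\nu_S(x))$. These probabilities sum to at most 1, so
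\[
\expt\left[\frac1{\nu_S(X)}\;\middle|\;X_S=a\right]\le\frac1{\prob[X_S=a]} .
\]
The function $u\mapsto u^{-\theta}$ is convex and decreasing. By Jensen's inequality, $\expt[\nu_S(X)^\theta\mid X_S=a]\ge\prob[X_S=a]^\theta$. Therefore
\begin{equation}\label{eq:compare}
\sum_a\prob[X_S=a]^{1+\theta}\le\expt_X\nu_S(X)^\theta .
\end{equation}

Let $g(p)=p^\theta-1+\theta\ln(1/p)$. For every $x\in E$, Maclaurin's inequality and $u\le e^{u-1}$ give
\begin{equation}\label{eq:maclaurin}
\expt_S\nu_S(x)^\theta\le\left(\frac1n\sum_{i}p_i(x)^\theta\right)^k
\le|E|^{-\theta k/n}\exp\left(\frac kn\sum_ig(p_i(x))\right).
\end{equation}
Writing $w=\ln(1/p)$, we have $0\le g(p)\le\min(\theta w,\theta^2w^2/2)$. Since $\theta\le\frac12$,
\[
p\left(e^{g(p)}-1\right)\le p\,g(p)\,e^{g(p)}\le\frac{\theta^2}2w^2e^{-w/2}\le8e^{-2}\theta^2\le1.1\,\theta^2 .
\]
Given $X_1,\ldots,X_{i-1}$, the bit $X_i$ has at most two possible values. So the conditional expectation of $e^{g(p_i(X))}$ is at most $1+2.2\,\theta^2\le2^{4\theta^2}$. Applying this for $i=n,\ldots,1$ gives $\expt\exp(\sum_ig(p_i(X)))\le2^{4\theta^2n}$. Since $u\mapsto u^{k/n}$ is concave,
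\[
\expt\exp\left(\frac kn\sum_ig(p_i(X))\right)\le2^{4\theta^2k}.
\]
Combining this with \eqref{eq:compare} and \eqref{eq:maclaurin} proves the lemma.
\end{proof}

\end{document}
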